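# An exact criterion for traversing the wormhole between coupled BCFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two holographic BCFTs in a thermofield double state are dual to a non-traversable wormhole. In 2011.14258, May and Van Raamsdonk coupled them through an auxiliary CFT on an interval and asked when the bulk can be crossed without passing through the interface brane. We answer this for the state prepared by a circular interface, with arbitrary interface trajectories, central charges and allowed tension. As long as the classical thin-brane description applies, such a crossing exists if and only if one of two explicit Schrödinger operators has negative spectrum. Any monotonic slowing of the interfaces' acceleration opens the wormhole, however small the auxiliary central charge. With static interfaces it can close again permanently, even when the vacuum of the same Hamiltonian can be crossed. For more general states we give a non-perturbative sufficient condition.

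## 1 Introduction

The interior of a holographic spacetime seems to depend more on the entanglement of the underlying degrees of freedom than on their identity. A concrete example, due to Van Raamsdonk [1], replaces a CFT by entangled but non-interacting boundary CFTs. The dual retains a large causal patch of the original spacetime, but globally it is a wormhole that cannot be crossed.

May and Van Raamsdonk [2] studied how interactions restore causal contact. A double-trace coupling of the Gao–Jafferis–Wall type [3] does so at the quantum level. Filling the gap between two BCFTs with a second holographic CFT changes the classical geometry, which then has two regions separated by a brane. They call such a geometry *pleasantly traversable* if a causal curve joins the two original asymptotic regions without crossing the brane.

Three cases were considered in [2]. A circular Euclidean interface gives uniformly accelerating interfaces and a non-traversable geometry. The static vacuum is pleasantly traversable when the central charges obey $c_2>c_1/3$ and the tension is high enough [4, 5], and it was argued that other states relax to this vacuum. Finally, stretching the circle into an ellipse was found to give pleasant traversability at first order in the deformation.

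In this paper we treat arbitrary trajectories without perturbation theory. After reviewing the setup in section 2, we reduce the junction conditions in section 3 to one integrable equation on the brane and three linear relations between Schwarzian derivatives at its edges. Earlier treatments include linearized scattering [6, 7], stationary states [8], special gluings [9] and an expansion in the tension [10]. Moving mirrors and interfaces were studied in [11, 12]. Our tools come from surface theory: the Lawson correspondence and its linear problem [13, 14], Kruczenski's Schwarzian formula for the boundary of a minimal surface [15], and Mikhailov's ruled string solutions [16].

Section 4 contains the main result. For the circle state, pleasant traversability is decided by the sign of

$$H=-\frac{d^2}{dv^2}-\mathcal T\,Q(v) \tag{1.1}$$

and of its mirror image. Here $\mathcal T$ is the energy transmission coefficient, and $Q$ is a finite sum of terms computed from the trajectories. The solutions of $H\psi=0$ give the depth of the brane along null planes, and the wormhole is open when one of these cross-sections closes at both ends.

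In section 5 we apply the criterion. We find a large class of trajectories that open the wormhole for all parameters, and an explicit transition between ordinary and pleasant traversability. For static interfaces with $1/3<c_2/c_1\le(\sqrt3-1)/2$ and high tension, we show that smooth classical evolution does not relax to the vacuum, contrary to the expectation in [2]. In section 6 we give a sufficient condition for other states. It covers the slightly stretched ellipse without any expansion of the Lorentzian evolution.

## 2 Review of the coupled system

We place CFT$_1$ on two half-lines and CFT$_2$ between them, and write $u=t-x$, $v=t+x$. The two interfaces, or *edges*, are at rest at $x=\pm1$ when $t=0$. Choosing a Hamiltonian means choosing timelike trajectories for them. We keep the right edge in $x>0$ and the left edge in $x<0$.

The bulk consists of locally AdS$_3$ regions $M_1$ and $M_2$ with radii $\ell_i=2Gc_i/3$. They induce the same metric $h$ on the brane. With the normal pointing from $M_1$ to $M_2$,

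$$K^1_{ab}-K^2_{ab}=Th_{ab},\qquad \left|\ell_1^{-1}-\ell_2^{-1}\right|<T<\ell_1^{-1}+\ell_2^{-1}. \tag{2.1}$$

This range covers all finite values of the interface entropy [2, 4].

Each $M_i$ is simply connected, so it maps by a local isometry into the universal cover of AdS$_3$. There we use Poincaré coordinates,

$$ds^2=\frac{\ell_i^2}{z^2}\left(dz^2-dU\,dV\right). \tag{2.2}$$

On each boundary region, $U=U_i(u)$ and $V=V_i(v)$. The stress tensor is $\langle T_{uu}\rangle=-\frac{c_i}{24\pi}\{U_i,u\}$, and similarly for $v$, where braces denote the Schwarzian derivative. The Poincaré patch is causally convex, so $U$ and $V$ cannot decrease along a future-directed causal curve in $M_1$ between two points of the patch.

The *circle state* is prepared by a path integral with CFT$_2$ inside the unit circle. At $t=0$ it has $U_i=u$ and $V_i=v$. If the edges follow $x^2-t^2=1$, the brane is

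$$-UV+(z+\tan\Theta_i)^2=\sec^2\Theta_i, \tag{2.3}$$

with $M_1$ outside and $M_2$ inside [2]. The angles are given in (3.2). For other trajectories, we take the outward proper acceleration to start from the value $1$ at $t=0$. Jumps in acceleration are allowed as limits of smooth trajectories, and they produce null kinks on the brane.

The thin-brane model has no rule for continuing past a cusp or a collision of the brane with itself. We call a solution *regular* if no such event at $t>0$ lies in the causal past of the boundary, and likewise with time reversed. This is the condition for the model to supply a dual geometry at all, and it is implicit in [2]. We prove regularity for an infinite-dimensional class of trajectories and say explicitly where we assume it.

## 3 Interface branes with arbitrary trajectories

### Reducing the junction conditions

Write $K^i=k_ih+\sigma$ with $\sigma$ traceless. By (2.1), $\sigma$ is the same on both sides and $k_1-k_2=T$. The Gauss equation gives the intrinsic curvature as $-\ell_i^{-2}+k_i^2+\det\sigma^a{}_b$, which must also agree on the two sides. Hence the mean curvatures are constants,

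$$k_{1,2}=\frac{\ell_1^{-2}-\ell_2^{-2}\pm T^2}{2T}. \tag{3.1}$$

The two faces of the brane are therefore related by the Lorentzian version of Lawson's correspondence. In the range (2.1) we have $|\ell_ik_i|<1$, and we define

$$\sin\Theta_i=\ell_ik_i,\qquad L=\frac{\ell_1}{\cos\Theta_1}=\frac{\ell_2}{\cos\Theta_2},\qquad \mu_i=\sec\Theta_i+\tan\Theta_i . \tag{3.2}$$

Since $LT=\tan\Theta_1-\tan\Theta_2$, we have $\mu_1>\mu_2>0$.

Let $\xi,\eta$ be null coordinates on the brane that increase to the future, with lines of constant $\eta$ moving to the right. The Codazzi equation says that $\sigma$ is conserved, so

$$h=-\frac{4L^2}{w^2}\,d\xi\,d\eta,\qquad \sigma=-2L\left[p(\xi)\,d\xi^2+q(\eta)\,d\eta^2\right]. \tag{3.3}$$

Thus $p$ is a left-moving wave on the brane and $q$ is a right-moving one. The Gauss equation becomes

$$w\,w_{\xi\eta}-w_\xi w_\eta=1+pq\,w^4 . \tag{3.4}$$

### Recovering the embedding

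For any $\lambda\neq0$, equation (3.4) is the compatibility condition for the following system of two-component column vectors $A,B$:

$$\begin{aligned}A_\xi&=-\lambda\,p\,w\,B, & wA_\eta&=w_\eta A-B,\\ B_\eta&=-\lambda^{-1}q\,w\,A, & wB_\xi&=w_\xi B+A .\end{aligned} \tag{3.5}$$

The ratio $\det(A,B)/w$ is constant, and we set it to one. Let $(A,B)$ be a solution at $\lambda=1/\mu_i$ and $(\tilde A,\tilde B)$ a solution at $\lambda=-\mu_i$. In appendix A we verify that the embedding of the brane in $M_i$ is

$$X\equiv\frac1z\begin{pmatrix}UV-z^2&U\\V&1\end{pmatrix}=\frac{\mu_iA\tilde B^T+\mu_i^{-1}B\tilde A^T}{w}. \tag{3.6}$$

Eliminating one vector from (3.5) gives

$$A_{\eta\eta}=\left(\frac{w_{\eta\eta}}w+\frac q\lambda\right)A,\qquad B_{\xi\xi}=\left(\frac{w_{\xi\xi}}w-\lambda p\right)B . \tag{3.7}$$

### Conditions at the edges

Near either edge, choose coordinates in which the edge is $\xi=\eta=s$. There $w=0$, so (3.4) gives $w_\eta=-w_\xi=\pm1$ and (3.5) gives $B=w_\eta A$. By (3.6), the edge lies at $U_i=A_1/A_2$, $V_i=\tilde A_1/\tilde A_2$.

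Differentiating the first equation of (3.5) gives $A_{\xi\xi}=\lambda pA$ and $A_{\xi\eta}=-\lambda pA$ on the edge. Together with (3.7), this yields

$$\frac{d^2A}{ds^2}=\left(\frac{w_{\eta\eta}}{w}-\lambda p+\frac q\lambda\right)A . \tag{3.8}$$

The ratio of two solutions of $f''=-\frac12Sf$ has Schwarzian $S$. Write $S[f]=\{f,s\}\,ds^2$, $\mathbf p=2p\,d\xi^2$ and $\mathbf q=2q\,d\eta^2$. Then

$$S[U_i]=S_0+\mu_i^{-1}\mathbf p-\mu_i\mathbf q,\qquad S[V_i]=S_0-\mu_i\mathbf p+\mu_i^{-1}\mathbf q, \tag{3.9}$$

with the same $S_0$ in all four equations. Their differences do not depend on the choice of $s$. With $m=\mu_1+\mu_2^{-1}$, they are

$$S[U_2]-S[V_1]=m\left(\mathbf p-\frac{\mu_2}{\mu_1}\mathbf q\right), \tag{3.10a}$$

$$S[U_1]-S[V_1]=\mathcal T m\,(\mathbf p-\mathbf q), \tag{3.10b}$$

$$S[V_2]-S[V_1]=\mathcal R m\left(\mathbf p+\frac{\mathbf q}{\mu_1\mu_2}\right), \tag{3.10c}$$

where

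$$\mathcal T=\frac{\mu_1+\mu_1^{-1}}m=\frac{2/\ell_1}{\ell_1^{-1}+\ell_2^{-1}+T},\qquad \mathcal R=\frac{\mu_1-\mu_2}m=1-\frac{c_1}{c_2}\mathcal T . \tag{3.11}$$

Both coefficients lie in $(0,1)$. The mirror relations, with $U\leftrightarrow V$ and $\mathbf p\leftrightarrow\mathbf q$, also hold.

At the right edge the incoming data are $V_1$, $U_2$ and $q$, and (3.10) determines the outgoing $p$, $U_1$ and $V_2$. For a static edge with $q=0$, we recognize $\mathcal T$ as the transmission coefficient from CFT$_1$ and $\mathcal R$ as the reflection coefficient from CFT$_2$. They agree with the linearized result of [6], and their independence of amplitude agrees with the universality found in [17]. Equations (3.10) hold for any trajectory and any incoming brane wave.

## 4 Traversability for the circle state

### 4.1 The criterion

For $|v|>1$, let $g(v)$ be the value of $u$ at which the light ray labelled by $v$ meets the right edge (for $v>1$) or the left edge (for $v<-1$). So $g$ describes the right edge at $t>0$ and the left edge at $t<0$. Let $v=\tilde g(u)$, with $|u|>1$, describe the other two half-edges.

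Define $Q$ and $\tilde Q$ to vanish on $(-1,1)$, and elsewhere set

$$Q(v)=\tfrac12\{g,v\}+\mathcal R\,g'(v)^2\,\tilde Q(g(v)),\qquad \tilde Q(u)=\tfrac12\{\tilde g,u\}+\mathcal R\,\tilde g'(u)^2\,Q(\tilde g(u)). \tag{4.1}$$

Each substitution follows a light ray across the gap towards $t=0$, so the recursion ends after finitely many steps. Let $H$ be the operator (1.1) on the real line, and let $\tilde H$ be the same operator built from $\tilde Q$. We write $H\ge0$ if $\int(f'^2-\mathcal TQf^2)\,dv\ge0$ for all smooth $f$ of compact support. Otherwise we say that $H$ has negative spectrum.

We will establish three statements.

1. **If $H\ge0$ and $\tilde H\ge0$, the classical evolution contains no pleasant crossing in either direction.**
2. **If $H$ or $\tilde H$ has negative spectrum and the solution is regular, it is pleasantly traversable.**
3. **If $\tilde g(u)=-1/u$, a regular solution exists for every $g$.** For these trajectories, pleasant traversability is therefore equivalent to negative spectrum of $H$, with no further assumption.

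### 4.2 The brane solution

The initial data are those of (2.3). In the notation of section 3, this solution is

$$p=q=0,\qquad w=1+\xi\eta,\qquad B=(-1,\xi)^T,\qquad\tilde B=(\xi,1)^T, \tag{4.2}$$

with the initial slice at $\xi=-\eta\in(-1,1)$. Whatever the edges do, $q$ vanishes for $|\eta|<1$ and $p$ vanishes for $|\xi|<1$.

We call the four rays $\eta=\pm1$ and $\xi=\pm1$, which start at the ends of the initial slice, the *fronts*. Until a front reaches the opposite edge, $q=0$ on the half-edges described by $g$, and $p=0$ on the other two. We work in this regime for the rest of the subsection.

On the half-edges described by $g$ we have $V_1=v$, because the corresponding light rays in CFT$_1$ come directly from the $t=0$ slice. Choose $\xi=v$ there. Equations (3.10) become

$$\{U_2\circ g,v\}=2mp,\qquad\{U_1\circ g,v\}=2\mathcal Tmp,\qquad\{V_2,v\}=2\mathcal Rmp . \tag{4.3}$$

The composition rule $\{U_2\circ g,v\}=\{g,v\}+g'^2\{U_2,u\}$ and the mirror of (4.3) show that $mp$ and $mq$ obey (4.1). Hence $mp=Q$ and $mq=\tilde Q$.

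In the strip $|\eta|<1$, equations (3.5) say that $B$ and $\tilde B$ depend only on $\xi=v$, with

$$A=wB'-w_\xi B,\qquad \det(B',B)=1,$$

and similarly for the tilded vectors. Since $\tilde B_1/\tilde B_2=v$, we get $\tilde B=(v,1)^T$. Equation (3.7) at $\lambda=-\mu_1$ then gives $w_{\xi\xi}/w=-\mu_1p$. At $\lambda=1/\mu_1$ it becomes $HB=0$.

Let $\psi_0$ and $\psi_1$ be the solutions of $H\psi=0$ that equal $1$ and $v$ on $[-1,1]$. Then $B=(-\psi_0,\psi_1)^T$, and the two half-edges lie at

$$U_1=-\psi_0(v)/\psi_1(v). \tag{4.4}$$

The embedding (3.6) is now

$$X=\mu_1B'\tilde B^T+\mu_1^{-1}B\tilde B'^T-(\mu_1+\mu_1^{-1})\frac{w_\xi}{w}B\tilde B^T. \tag{4.5}$$

Only the coefficient of the last term depends on $\eta$, so each line of constant $\xi$ is a null geodesic of AdS$_3$. This is the analogue of the string solution of [16] for a gravitating brane.

Multiply (4.5) by $(\psi_1,\psi_0)$ on the left and $(0,1)^T$ on the right. Separately, multiply it by $(0,1)$ on the left and $(1,-v)^T$ on the right. The two results give the brane in terms of the parameters $U$ and $v$:

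$$z=\frac{\psi_0(v)+U\psi_1(v)}{\mu_1},\qquad V=v+\frac{z\,\psi_1(v)}{\mu_1}. \tag{4.6}$$

Points with $\eta\ge1$ lie in the future of the left end of the initial slice, so they have $U\ge1$. Similarly, points with $\eta\le-1$ have $U\le-1$. Thus (4.6) describes the whole brane in the slab $|U|<1$.

### 4.3 Causal structure

#### Two alternatives

For $|U|<1$, the function $\psi^U=\psi_0+U\psi_1$ is positive on $[-1,1]$. Let $\mathcal U_\pm$ be the set of $U\in(-1,1)$ for which it has a zero with $\pm v>1$. These sets are open because zeros are simple. They are nonempty because $\psi^{\mp1}$ vanishes at $v=\pm1$. There are two possibilities.

**(A)** The sets overlap, so some $\psi^{U_0}$ has a zero on each side. The lowest Dirichlet eigenvalue of $H$ on any larger interval is then negative.

**(B)** The sets are disjoint. They cannot then cover the connected interval $(-1,1)$, so some $\psi=\psi^{U_0}$ is positive everywhere. In this case

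$$\int(f'^2-\mathcal TQf^2)\,dv=\int\psi^2\left[(f/\psi)'\right]^2dv\ge0 .$$

So (A) is equivalent to negative spectrum, and (B) to $H\ge0$.

#### Non-negative operators

Suppose that (B) holds for $H$ and $\tilde H$. The Wronskian gives $(\psi_1/\psi^{U_0})'=(\psi^{U_0})^{-2}$, so $\psi_1$ has the sign of $v$. Writing (4.4) as $U_1=U_0-\psi^{U_0}/\psi_1$, we find

$$U_1<U_0\ \text{ on the right edge},\qquad U_1>U_0\ \text{ on the left edge}. \tag{4.7}$$

On the half-edges described by $\tilde g$ this is automatic, since there $U_1=u$ and $|u|>1$. The mirror statement holds for $V_1$.

These inequalities are valid up to the first time a front reaches an edge. But the front $\eta=1$ starts at $U=1>U_0$, so by (4.7) it cannot be the first to arrive. The other three are excluded in the same way. Hence (4.7) holds at all times.

The whole left boundary region therefore has $U>U_0$, and the whole right region has $U<U_0$. No causal curve in $M_1$ goes from left to right. The mirror argument excludes the other direction, which proves statement 1.

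#### Negative spectrum

First suppose that a front does reach the opposite edge. Moving its endpoints slightly apart in time gives a timelike curve on the brane between the edges. This curve is compact in the conformal completion, so it stays timelike when pushed slightly into $M_1$. The geometry is then pleasantly traversable.

Otherwise section 4.2 applies at all times. Suppose that (A) holds for $H$; the case of $\tilde H$ is the mirror image. For $|U-U_0|\le\delta$ with $\delta$ small, let $v_-<0<v_+$ be the zeros of $\psi^U$ nearest the origin.

The brane meets the null plane of constant $U$ in the arc (4.6) with $v_-<v<v_+$. Other values of $v$ do not contribute, since those points lie in the timelike future or past of the arc's endpoints. The arc is also simple. Indeed $\psi_1/\psi^U$ is increasing, so of two points at equal depth, the one with larger $v$ has larger $V$.

The arc therefore cuts off a bounded region, and the rest of the null plane belongs to $M_1$. Choose $C$ so that all these bounded regions lie in $|V|<C$, $z<C$. Following the three-segment construction of [2], join the points

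$$(U,V,z)=\left(U_0-\delta,\,-C-\tfrac{C^2}{\delta},\,0\right),\quad(U_0,-C,C),\quad(U_0,C,C),\quad\left(U_0+\delta,\,C+\tfrac{C^2}\delta,\,0\right)$$

by straight lines. Each segment is null and avoids the brane. The curve runs from the left region to the right region, which proves statement 2. Regularity is needed only over the finite range of boundary time that this journey takes.

#### Existence of regular solutions

If $\tilde g=-1/u$, then $|\tilde g|<1$, and (4.1) gives $\tilde Q=0$ and $Q=\frac12\{g,v\}$. Take $q\equiv0$, $p=Q/m$ and $w=w_0(\xi)+\eta\,w_1(\xi)$. Here $w_j''=-\mu_1pw_j$, with $(w_0,w_1)=(1,\xi)$ on $[-1,1]$. This solves (3.4), and by (4.3) it has the prescribed edges.

The induced metric is AdS$_2$, so there are no cusps. In both $M_1$ and $M_2$ the whole brane has the ruled form (4.5). The ruling labelled by $\xi$ lies on the light cone of the boundary point $(B_1/B_2,\tilde B_1/\tilde B_2)$. Both coordinates increase with $\xi$, because $\det(B',B)=\det(\tilde B',\tilde B)=1$.

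These points therefore trace a timelike curve on the boundary cylinder, and their future light cones are disjoint. So the brane never meets itself, which proves statement 3.

## 5 Slowing and stopping the interfaces

Let $\chi$ be the outward rapidity of the right edge and $a$ its proper acceleration. Then $g'=e^{-2\chi}$ and $d(e^\chi)/dv=a$, so

$$\tfrac12\{g,v\}=-e^{-\chi}\frac{da}{dv}. \tag{5.1}$$

The other half-edges follow by reflection.

### 5.1 Decreasing acceleration

Suppose that on each half-edge the outward acceleration never increases with $|t|$, and that it decreases somewhere. By (4.1) and (5.1), $Q$ and $\tilde Q$ are non-negative, and at least one of them, say $Q$, is nonzero.

A positive solution of $H\psi=0$ would be concave on the whole line, hence constant, which would force $Q=0$. So (B) is impossible. **Every regular solution of this kind is pleasantly traversable, for all central charges and all tensions in (2.1).**

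This includes the trajectories $x^2-t^2/b^2=1$ for every $b>1$, whose acceleration drops to $1/b^2$ at $t=0$ and keeps falling. If only the half-edges described by $g$ are slowed, regularity follows from statement 3.

### 5.2 A transition in the transmission coefficient

Causal contact through CFT$_2$ does not guarantee a pleasant crossing. Leave three half-edges on the hyperbola, so that the solution is regular. For $t>0$, let the right edge accelerate at $a_0>1$ until $e^\chi=\kappa$, and then coast. It eventually reaches $u>0$, so signals can always cross through CFT$_2$.

Equation (5.1) gives

$$Q=-(a_0-1)\,\delta(v-1)+\frac{a_0}\kappa\,\delta(v-v_1),\qquad v_1=1+\frac{\kappa-1}{a_0}.$$

Here $\mathcal U_-=(0,1)$, so (A) holds exactly when $\psi_0$ has a zero. The slope of $\psi_0$ is $\mathcal T(a_0-1)$ for $1<v<v_1$, and afterwards it is $(\mathcal T/\kappa)\left[(1-\mathcal T)(a_0-1)(\kappa-1)-1\right]$. The geometry is therefore pleasantly traversable if and only if

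$$(1-\mathcal T)(a_0-1)(\kappa-1)<1. \tag{5.2}$$

### 5.3 Static interfaces

Now hold the edges at $x=\pm1$, so that the acceleration falls from $1$ to $0$ at $t=\pm0$. The recursion (4.1) gives a train of echoes,

$$Q(v)=\tilde Q(v)=\sum_{n\ge0}\mathcal R^n\,\delta(|v|-1-2n). \tag{5.3}$$

By section 5.1, a regular solution is pleasantly traversable even when $c_2<c_1/3$, where the vacuum is not. We now ask whether the wormhole stays open.

Solutions of $H\psi=0$ are piecewise linear. Their values $y_n=\psi(1+2n)$ obey

$$y_{n+1}-2y_n+y_{n-1}=-2\mathcal T\mathcal R^n\,y_n,\qquad n\ge0. \tag{5.4}$$

Consider the entire function

$$F(x)=\sum_{k\ge0}\frac{(-x)^k\,\mathcal R^{k(k-1)/2}}{\prod_{j=1}^k(1-\mathcal R^j)^2}, \tag{5.5}$$

which is a Hahn–Exton $q$-Bessel function. Comparing coefficients gives $F(x)-2F(\mathcal Rx)+F(\mathcal R^2x)=-xF(\mathcal Rx)$. Hence $y_n=F(2\mathcal T\mathcal R^{n+1})$ is a bounded solution of (5.4).

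Suppose that $F>0$ on $[0,2\mathcal T]$. This solution is then positive for $v\ge-1$. Its values at $v=\pm1$ show that it is proportional to $\psi^W$, where

$$W=\frac{F(2\mathcal{TR})-F(2\mathcal T)}{F(2\mathcal{TR})+F(2\mathcal T)}<1 . \tag{5.6}$$

Since $\psi^W$ is bounded, $\psi_1/\psi^W=\int_0^v(\psi^W)^{-2}$ diverges as $v\to\infty$. On the right edge, $U_1=W-\psi^W/\psi_1$ therefore increases to $W$ without reaching it.

As in section 4.3, no front ever reaches an edge, so this holds for all time. The null planes that connect the two sides are precisely those with $|U|<W$. Every point of the left region with $t\ge0$ has $U=u\ge1$. Hence **no signal sent at $t\ge0$ ever crosses pleasantly.**

It remains to check the condition on $F$. The terms of (5.5) alternate in sign and decrease in size when $0<x<(1-\mathcal R)^2$, so it is enough that $2\mathcal T<(1-\mathcal R)^2$. With $r=c_2/c_1$, equations (2.1) and (3.11) give $\mathcal T=r(1-\mathcal R)$ and $1-\mathcal R>1/(1+r)$. The condition thus holds at every tension if $2r(1+r)\le1$, that is, if

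$$\frac{c_2}{c_1}\le\frac{\sqrt3-1}{2}. \tag{5.7}$$

This bound exceeds $1/3$. For ratios between the two values and sufficiently high tension, the vacuum is pleasantly traversable [2, 4], yet the evolving circle state closes permanently. Reaching that vacuum requires a process outside smooth classical evolution, such as tunnelling or brane reconnection.

For small $r$, (5.6) gives $W=c_2/c_1+O(r^2)$ at any tension. The opening shrinks linearly as we approach the uncoupled BCFTs.

## 6 Deforming the state

For other path integrals, $p$ and $q$ are both nonzero initially, and (3.4) can no longer be solved as in section 4.2. Perturbation theory is also delicate. For the ellipse with $b=1+\epsilon$, the right edge reaches $u=0$ only at $v\simeq\sqrt{2/\epsilon}$. There the first-order shift in $u$ is as large as its unperturbed value. We will use the signs in (3.10) instead.

Take a state and trajectories invariant under $t\to-t$ and under $x\to-x$. Let $e(x)$ be the Schwarzian of $V_i$ at $t=0$, so that the initial energy density is $-c_ie/12\pi$. Put the initial slice of the brane at $\xi=-\eta$, with its midpoint at the origin. We require the following.

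1. We have $V_1\to\infty$ as $v\to\infty$, and the initial brane in $M_1$ is a symmetric arch whose depth $z$ is stationary only at the midpoint.
2. Initially $p=q\ge0$, with strict inequality at the midpoint.
3. For all $v>1$,
$$J(v)\equiv\{g,v\}+g'^2e(g)-e(v)\ge0. \tag{6.1}$$

**Any regular solution with these properties is pleasantly traversable.** The conditions involve only the initial data and the prescribed trajectories, and the deformation need not be small. Appendix B verifies them for the ellipse of [2] at sufficiently small $\epsilon>0$.

### Positivity is preserved

Let $E(u)=\{U_2,u\}-e(u)$, which vanishes for $|u|<1$. For $u>1$, $E\,du^2$ equals $S[U_2]-S[U_1]$ on the left edge. By the mirror of (3.10c), it is non-negative whenever $p,q\ge0$ there.

On the right edge, (3.10a) reads

$$\mathbf p=\frac1m\left[J+g'^2E(g)\right]dv^2+\frac{\mu_2}{\mu_1}\mathbf q . \tag{6.2}$$

The values of $E$ and $q$ here come either from the initial slice or from the left edge at an earlier time. The same holds with the edges exchanged. Induction on the number of crossings gives $p,q\ge0$ for all $t>0$.

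### A light ray crosses the brane

In $M_1$, define a continuous angle $\theta$ by $\tan\theta=\tilde A_1/\tilde A_2$, with $\theta=\arctan V_1$ on the right edge. Equations (3.5) at $\lambda=-\mu_1$ give

$$d\theta=\frac{d\eta-\mu_1\,p\,w^2\,d\xi}{\tilde A_1^2+\tilde A_2^2}. \tag{6.3}$$

Thus $\theta$ cannot increase along a path with $d\xi\ge0$ and $d\eta\le0$.

By (A.2), $X_\xi\propto A\tilde A^T$. So $\tilde A_2$ vanishes exactly where the right-moving null tangent points along $\partial_V$. On the initial slice, condition 1 says that this happens only at the midpoint. Since $\theta$ increases from the right end to the midpoint, $\theta(0,0)=\pi/2$. Condition 2 then gives

$$\theta_*\equiv\theta(\xi_0,0)<\pi/2$$

for some small $\xi_0>0$.

Any point of the right edge with $t>0$ and $\eta<0$ can be reached from $(\xi_0,0)$ by a path with $d\xi\ge0$ and $d\eta\le0$. We first decrease $\eta$, continuing along the initial slice if we meet it, and then follow a right-moving ray to the edge. At all such points, therefore, $V_1\le\tan\theta_*$. But $V_1\to\infty$ along the edge. The edge must cross $\eta=0$ at a finite time.

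It follows that a timelike curve on the brane joins the midpoint to the right edge. The symmetry $(t,x)\to(-t,-x)$ supplies another from the left edge to the midpoint. Pushing their union slightly into $M_1$ gives the required crossing.

## 7 Conclusion

We have shown that the interface junction conditions reduce, at the edges, to linear relations between Schwarzian derivatives. For the circle state these determine the brane throughout the region a traveller needs. Pleasant traversability then becomes a spectral question in one dimension, in which the theory enters only through $\mathcal T$ and $\mathcal R$. The resulting geometries connect the non-traversable wormhole to traversable ones at finite deformation. They also show that the vacuum phase diagram governs neither the opening of the wormhole nor its later classical fate.

Some questions remain. When all four half-edges are modified, or the state is deformed, our positive statements assume regularity. The negative statements hold for as long as the classical evolution exists. We have checked the conditions of section 6 for elliptical path integrals only near the circle, so finite eccentricity is open. Finally, all of our results concern the thin-brane model in three bulk dimensions. Since $\mathcal T$ and $\mathcal R$ are defined for any conformal interface [17], it would be interesting to know whether a similar criterion holds for smooth domain walls.

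## A Verifying the embedding

Cross-differentiating the two equations for $A$ in (3.5) gives $(w_\eta/w)_\xi-w^{-2}=pq\,w^2$, which is (3.4). The equations for $B$ give the same condition.

Unit-radius AdS$_3$ is the quadric $\det X=-1$ with quadratic form $Y\cdot Y=\det Y$. Drop the index $i$ and define

$$N=\frac{\mu A\tilde B^T-\mu^{-1}B\tilde A^T}{w}. \tag{A.1}$$

Since $\det(A,B)=\det(\tilde A,\tilde B)=w$, we have $X\cdot X=-1$, $N\cdot N=1$ and $X\cdot N=0$. Both vectors are orthogonal to the null vectors $A\tilde A^T$ and $B\tilde B^T$.

Equations (3.5) imply $(B/w)_\xi=A/w^2$ and $(A/w)_\eta=-B/w^2$. With $\mu+\mu^{-1}=2\sec\Theta$ and $\mu-\mu^{-1}=2\tan\Theta$, we find

$$X_\xi=\frac{2\sec\Theta}{w^2}A\tilde A^T,\qquad X_\eta=-\frac{2\sec\Theta}{w^2}B\tilde B^T, \tag{A.2}$$

$$N_\xi=\sin\Theta\,X_\xi+\cos\Theta\,p\,w^2X_\eta,\qquad N_\eta=\sin\Theta\,X_\eta+\cos\Theta\,q\,w^2X_\xi. \tag{A.3}$$

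Thus $N$ is the unit normal, and $X_\xi\cdot X_\eta=-2\sec^2\Theta/w^2$. The forms $h=\ell^2\,dX\cdot dX$ and $K=\ell\,dN\cdot dX$ are exactly those of (3.1)–(3.3). By the fundamental theorem of surface theory, they determine the embedding up to an isometry.

The orientation can be checked on one example, since it depends continuously on the solution of (3.5). Take a static right edge, with $p=q=0$, $w=\eta-\xi$, $A=\tilde A=(\eta,1)^T$ and $B=\tilde B=(\xi,1)^T$. Then (3.6) is the plane $x=-z\tan\Theta$, where $x=(V-U)/2$, and $N=-z(\cos\Theta\,\partial_x+\sin\Theta\,\partial_z)$. This points from $M_1$ to $M_2$, as required.

## B Initial data for the ellipse

The Euclidean interface is $x^2+\tau^2/b^2=1$ with $b=1+\epsilon$. As in [2], we take the Euclidean solution to depend smoothly on $\epsilon$. We use its expansion only on the $t=0$ slice, which is compact once the point at infinity is included.

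With $k=(b-1)/(b+1)$, the continued right edge is

$$v=\frac{y-k/y}{1-k},\qquad u=\frac{ky-1/y}{1-k},\qquad y\ge1 .$$

Using $\{y-k/y,\,y\}=6k/(y^2+k)^2$, we obtain the exact expressions

$$g'=\frac{1+ky^2}{y^2+k}\le1,\qquad\{g,v\}=\frac32\,\frac{(b^2-1)\,g'^2(1-g'^2)}{(g^2+b^2-1)^2}\ge0. \tag{B.1}$$

To first order, this says $S[u]-S[v]=3\epsilon\,(dv^2-du^2)$. We may evaluate all first-order terms on the unperturbed edge, where $\xi=v$ and $\eta=u=-1/v$.

In Euclidean signature this edge is $|v|=1$. The functions $p$ and $\{V_2,v\}$ are holomorphic inside it, while $\{V_1,v\}$ is holomorphic outside and falls off as $v^{-4}$. The mirror statements hold in $u$. Consequently, the only unknowns contributing terms $v^n\,dv^2$ with $n\ge0$ are $p$, $\{U_1,u\}$ and $\{V_2,v\}$.

These three are fixed in turn by (3.10a), (3.10b) and (3.10c), and reflection gives the rest:

$$p=q=\frac{3\epsilon}{2m}+O(\epsilon^2),\qquad e(x)=\begin{cases}3\epsilon\,\mathcal R+O(\epsilon^2),&|x|<1,\\[2pt]-\left[3\epsilon(1-\mathcal T)+O(\epsilon^2)\right]x^{-4},&|x|>1.\end{cases} \tag{B.2}$$

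The remaining terms in (3.10) agree because $1-\mathcal T=\mathcal R/\mu_1\mu_2$ and $\mathcal T-\mathcal R=\mu_2/\mu_1$.

For small $\epsilon>0$, condition 1 of section 6 is inherited from the circle, and condition 2 follows from (B.2). For condition 3, all three terms in (6.1) are non-negative while $g<1$. When $g>1$ we have $y>1/k$, and so $g'=O(\epsilon)$. Equations (B.1) and (B.2) then give

$$J\ \ge\ \frac{3\epsilon\,g'^2}{g^4}\left[\mathcal T+O(\epsilon)\right]>0,$$

with the error uniform in $v$. All three conditions therefore hold.
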